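\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\GG{\mathscr{G}}
\def\e{\varepsilon}

\begin{document}

\title[Optimal averaging rates for time-inhomogeneous multi-scale SDEs]
{Optimal averaging rates for time-inhomogeneous multi-scale SDEs with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the averaging error for multi-scale stochastic differential equations (SDEs) whose fast component relaxes at a time-dependent rate $\alpha$. Put $R_\e=\int_0^T\int_s^T\exp(-\int_{s/\e}^{t/\e}\alpha)\,dt\,ds$. We prove that the strong error is $O(R_\e^{1/2})$, in $L^p$ and uniformly on $[0,T]$. This rate is attained for every locally integrable $\alpha\ge0$. No coefficient has to be differentiable, both noises may degenerate, and dissipativity is replaced by a Wasserstein contraction of the frozen equation. For dissipative fast dynamics and elliptic slow noise, the weak error is $O(R_\e^{\min(r,2)/2})$ for coefficients of H\"older regularity $r\ge1$, $r\ne2$, apart from an initial layer that can be removed. For constant $\alpha$ the weak order is exactly $\min(r,2)/2$ for all $r\ge1$. For periodic coefficients we obtain the optimal strong and weak orders $1/2$ and $1$. These results improve theorems of Sun, Wang and Xie.
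\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

The averaging principle approximates the slow component of a two-scale system by the solution of a closed equation. For SDEs it goes back to Khasminskii \cite{K}. With smooth time-homogeneous coefficients, the error has strong order $1/2$ and weak order $1$; see e.g.\ \cite{L}. We consider the time-inhomogeneous system
\begin{equation}\label{sys}
\begin{cases}
dX^\e_t=b(X^\e_t,Y^\e_t)\,dt+\sigma(X^\e_t,Y^\e_t)\,dW^1_t,& X^\e_0=x_0\in\RR^n,\\
dY^\e_t=\e^{-1}f(t/\e,X^\e_t,Y^\e_t)\,dt+\e^{-1/2}g(t/\e,X^\e_t,Y^\e_t)\,dW^2_t,& Y^\e_0=y_0\in\RR^m,
\end{cases}
\end{equation}
driven by independent Brownian motions $W^1$ and $W^2$. Here the coefficients are averaged against an evolution system of measures $\{\mu^x_t\}$ of the frozen fast equation (see \cite{DR}). The resulting process $\bar X^\e$ still depends on $\e$.

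Sun, Wang and Xie \cite{SWX1} studied \eqref{sys} through nonautonomous Poisson equations. Suppose that the fast equation is dissipative at rate $\alpha(t)>0$, and that $\Lambda_\gamma(t)=\int_t^\infty e^{-\gamma\int_t^u\alpha}\,du$ is finite for some $\gamma\in(0,1)$. Write $\Lambda=\Lambda_1$. For $b,f,g$ of class $C^{2,3}$ and bounded $\sigma=\sigma(x)$, their Theorem 3.5 gives
\begin{equation}\label{oldS}
\sup_{t\le T}\EE|X^\e_t-\bar X^\e_t|^2\le C\e^2\Big[\sup_{t\le T/\e}\Lambda_\gamma(t)^2+\int_0^{T/\e}\alpha(t)\Lambda(t)^2\,dt\Big].
\end{equation}
For $f,g\in C^{4,5}$, $b,\sigma\in C^{4,4}$ and uniformly elliptic $\sigma(x,y)$, their Theorem 3.9 gives
\begin{equation}\label{oldW}
\sup_{t\le T}|\EE\varphi(X^\e_t)-\EE\varphi(\bar X^\e_t)|\le C\e\sup_{t\le T/\e}\Lambda_\gamma(t),\qquad\varphi\in C^4_b(\RR^n).
\end{equation}
For periodic $f$ and $g$ they obtain strong and weak order $1/3$ towards an $\e$-independent limit. The sequel \cite{SWX2} treats partially dissipative drifts. Its authors point out that the Poisson equation method does not seem to apply there, and its main theorems give convergence without a rate.

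Nonautonomous averaging has since been extended to McKean--Vlasov systems \cite{XQ}, to stable noises \cite{LZ,SW} and to quasi-periodic coefficients \cite{SW}. For an autonomous fast equation with \emph{non-degenerate} noise, R\"ockner, Sun and Xie \cite{RSX1} obtained strong order $(r\wedge1)/2$ and weak order $(r\wedge2)/2$ for coefficients of regularity $r$ in the slow variable; see also \cite{RX}. These proofs use elliptic regularity in the fast variable. Without it, the results we know of reach order $1/2$ by differentiating the coefficients. For instance, \cite{RSX2} obtains order $1/3$ by time discretization and order $1/2$ under additional smoothness. Kassing and Miwa \cite{KM} allow degenerate noise and a monotone time-dependent scale, for a slow ODE and coefficients with bounded second derivatives in the fast variable.

This leaves two questions. What is the correct rate for an arbitrary $\alpha$? How much smoothness and dissipativity does that rate require?

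\subsection{Main techniques}

The strong estimate uses no Poisson equation. We enlarge the filtration by the whole path of $W^1$, so that $\bar X^\e$ is known at time zero. To study the fast process at time $t$, we can then freeze the slow variable at the \emph{terminal} value $\bar X^\e_t$. The resulting error is weighted by the memory of the fast process, so no block length has to be optimized. A version of McLeish's mixingale inequality \cite{M} which tolerates a non-decaying error turns this into a maximal estimate. Other uses of conditioning in averaging can be found in \cite{AB,HL}.

For the weak estimate we mollify, as in \cite{RSX1}, but at a time-dependent scale: the square root of the local relaxation time. Second derivatives in the slow variable then have the right size, but they do not decay in time. We recover the decay by an approximate integration by parts. It combines Bismut's use of the Girsanov theorem \cite{B} with a short time window, in the spirit of \cite{DRo}.

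\subsection{Summary of main results}

Fix $T>0$ and a locally integrable function $\alpha:[0,\infty)\to[0,\infty)$. Put $A(s,t)=|\int_s^t\alpha(u)\,du|$ and
\[
\lambda_\e(s)=\int_s^Te^{-A(s/\e,t/\e)}\,dt,\qquad R_\e=\int_0^T\lambda_\e(s)\,ds,\qquad S_\e=\sup_{s\le T}\lambda_\e(s).
\]

\emph{Strong averaging principle} (Theorem \ref{strong}). Let $b$ and $\sigma=\sigma(x)$ be Lipschitz. Let the fast equation satisfy a one-sided Lipschitz condition and a moment condition of order $p\ge2$, and let its frozen semigroup contract the $L^1$-Wasserstein distance at rate $\alpha$. Then
\begin{equation}\label{newS}
\EE\sup_{t\le T}|X^\e_t-\bar X^\e_t|^p\le CR_\e^{p/2},
\end{equation}
with $C$ independent of $\e$ and $\alpha$. For every $\alpha$ there is a system whose mean square error equals $2R_\e$. The hypotheses cover those of \cite{SWX1} and the partially dissipative drifts of \cite{SWX2}.

\emph{Weak averaging principle} (Theorem \ref{weak}). Keep the dissipativity and ellipticity of \cite{SWX1}, and let the coefficients have H\"older regularity $r\ge1$. Here $r=1$ means Lipschitz and $r=2$ means $C^{1,1}$. For the evolution system with $\mu_0^x=\delta_{y_0}$,
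\begin{equation}\label{newW}
\sup_{t\le T}|\EE\varphi(X^\e_t)-\EE\varphi(\bar X^\e_t)|\le C\mathcal R_{\e,r},\qquad
\mathcal R_{\e,r}:=\begin{cases}R_\e^{r/2},&1\le r<2,\\ S_\e,&r=2,\\ R_\e,&r>2.\end{cases}
\end{equation}
Other evolution systems add the initial layer $\lambda_\e(0)$. For $r>2$ these bounds are attained for every $\alpha\not\equiv0$. For constant $\alpha$ they are attained for every $r\ge1$.

\emph{Periodic coefficients} (Theorem \ref{periodic}). The strong and weak orders $1/3$ of \cite[Theorems 5.3 and 5.5]{SWX1} improve to $1/2$ and $1$.

\smallskip
To compare the rates, note that $\lambda_\e(s)\le\e\Lambda(s/\e)$ and $\Lambda'=\alpha\Lambda-1$. Hence
\[
R_\e\le\e^2\int_0^{T/\e}\Lambda\le\e^2\Big[\tfrac12\Lambda(0)^2+\int_0^{T/\e}\alpha\Lambda^2\Big],\qquad
\max\{\lambda_\e(0),R_\e/T\}\le S_\e\le\e\sup_{t\le T/\e}\Lambda(t).
\]
So our results imply the rates \eqref{oldS} and \eqref{oldW}, the latter already for $C^{1,1}$ coefficients. For $\alpha(t)=(1+t)^\nu$, $\nu>-1$, the two strong rates agree, while for $\nu>0$ and $r>2$ the rate \eqref{newW} is $o(\e)$. For irregular $\alpha$ the strong rate can also be better by a power of $\e$ (Example \ref{ex1}).

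Section 2 treats the frozen equation. Section 3 proves the two main theorems, and Section 4 deals with periodic coefficients. Section 5 contains the lower bounds and a necessary and sufficient condition on $\alpha$ for averaging.

\section{Time-inhomogeneous frozen SDEs}

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\mathbb W_1$ for the $L^1$-Wasserstein distance. For $r=k+\theta$, with an integer $k\ge0$ and $\theta\in(0,1]$, set
\[
[h]_r=\sum_{i=1}^k\sup|\nabla^ih|+\sup_{z\ne z'}\frac{|\nabla^kh(z)-\nabla^kh(z')|}{|z-z'|^\theta},\qquad |h|_r=\sup|h|+[h]_r .
\]
These refer to all space variables jointly. In particular, $[h]_1$ is the Lipschitz constant. Constants $C,c>0$ may depend on $T$, the dimensions, and the numbers $K\ge1$, $p$, $r$ in the assumptions. Unless stated otherwise, they do not depend on $\alpha$, $\e$ or the initial data.

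\subsection{Assumptions and the rate function}

Let $f$ and $g$ be Borel and continuous in $(x,y)$, with $\sup_{|x|+|y|\le k}(|f|+|g|^2)$ locally integrable in $t$ for each $k$. Let $Y^{s,x,y}$ solve the frozen equation
\[
dY_t=f(t,x,Y_t)\,dt+g(t,x,Y_t)\,dW^2_t,\qquad Y_s=y,\quad t\ge s\ge0.
\]
Put $P^x_{s,t}\phi(y)=\EE\phi(Y^{s,x,y}_t)$ and $Q_{s,t}\psi(x,y)=\EE\psi(x,Y^{s,x,y}_t)$.

\medskip\noindent\textbf{A1.} \emph{There is $p\ge2$ such that, for all values of the arguments and all Lipschitz $\phi$,}
\begin{gather}
\begin{split}
2\langle y-y',f(t,x,y)-f(t,x',y')\rangle&+|g(t,x,y)-g(t,x',y')|^2\\
&\le K\alpha(t)(|x-x'|^2+|y-y'|^2),
\end{split}\label{mono}\\
2\langle y,f(t,x,y)\rangle+(p-1)|g(t,x,y)|^2\le\alpha(t)\big(-|y|^2+K(1+|x|^2)\big),\label{lyap}\\
[P^x_{s,t}\phi]_1\le Ke^{-A(s,t)}[\phi]_1.\label{contr}
\end{gather}

By \eqref{mono}, \eqref{lyap} and \cite[Theorem 3.1.1]{LR}, the frozen equation has a unique strong solution. So does \eqref{sys} when $b$ and $\sigma$ are Lipschitz. It\^o's formula and \eqref{lyap} give
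\begin{equation}\label{frozenmom}
\|Y^{s,x,y}_t\|_2\le|y|+C(1+|x|).
\end{equation}

\begin{remark}\label{scaling}
(i) The assumptions of \cite{SWX1} imply A1 with $p=4$; there \eqref{contr} follows by synchronous coupling. The partially dissipative equations of \cite{SWX2} satisfy A1 for every $p$, with a small constant $\alpha$, by \cite[Lemma 2.1]{SWX2}. An example is $f=y-y^3+x$, $g=1$.

(ii) Replace $\alpha(t),f(t,\cdot),g(t,\cdot),\mu^x_t$ by $\e^{-1}\alpha(t/\e),\e^{-1}f(t/\e,\cdot),\e^{-1/2}g(t/\e,\cdot),\mu^x_{t/\e}$. This preserves all assumptions of Sections 2 and 3, with the same constants. Since our estimates are uniform in $\alpha$, \emph{we take $\e=1$ in the lemmas and proofs of these two sections}, and drop $\e$ from the notation.
\end{remark}

Let $t_k=T\wedge\inf\{t:A(0,t)\ge k\}$, and let $J$ be the first index with $t_J=T$. For $0\le k<J$ put $I_k=[t_k,t_{k+1})$ and $h_k=t_{k+1}-t_k$.

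\begin{lemma}\label{rate}
For every $c>0$, with constants depending only on $c$,
\[
\int_0^T\!\!\int_0^te^{-cA(s,t)}\,ds\,dt\asymp\sum_kh_k^2\asymp R,\qquad \sup_{t\le T}\int_0^Te^{-cA(s,t)}\,ds\le CS.
\]
\end{lemma}

\begin{proof}
For $s\in I_k$ and $t\in I_{k+l}$ we have $l-1\le A(s,t)\le l+1$. So the double integral lies between $\frac12e^{-c}\sum_kh_k^2$ and $\sum_{l\ge0}e^{-c(l-1)}\sum_kh_kh_{k+l}\le C\sum_kh_k^2$. For $c=1$ it equals $R$. The single integral is at most $C\max_kh_k$, and $h_k\le e\lambda(t_k)$.
\end{proof}

\subsection{Freezing and evolution systems of measures}

\begin{lemma}\label{freeze}
Suppose that {\rm A1} holds, and that $W^2$ is a Brownian motion for a filtration $(\GG_u)$. Let $U,V$ be continuous adapted processes on $[s,t]$, bounded in $L^p$, with
\[dV_u=f(u,U_u,V_u)\,du+g(u,U_u,V_u)\,dW^2_u.\]
If $\zeta\in L^p$ is $\GG_s$-measurable and $[\psi]_1\le1$, then
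\[
\big\|\EE[\psi(\zeta,V_t)\,|\,\GG_s]-Q_{s,t}\psi(\zeta,V_s)\big\|_p\le C\Big(\int_s^t\alpha(u)e^{-A(u,t)}\|U_u-\zeta\|_p^2\,du\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $t=s_0>s_1>\dots>s_q=s$ with $A(s_j,t)=j$ for $j<q$ and $A(s_q,s_{q-1})\le1$. Put $v_j=Q_{s_j,t}\psi(\zeta,\cdot)$. By \eqref{contr}, $[v_j]_1\le Ke^{-j}$ for $j<q$. Let $V^j$ solve the frozen equation on $[s_{j+1},s_j]$, with parameter $\zeta$ and initial value $V_{s_{j+1}}$. The Markov property gives
\[\EE[v_j(V^j_{s_j})\,|\,\GG_{s_{j+1}}]=v_{j+1}(V_{s_{j+1}}).\]
Apply It\^o's formula to $e^{-KA(s_{j+1},u)}|V_u-V^j_u|^2$. By \eqref{mono}, localization and Fatou's lemma,
\[
\EE[|V_{s_j}-V^j_{s_j}|^2\,|\,\GG_s]\le CB_j,\qquad B_j:=\EE\Big[\int_{s_{j+1}}^{s_j}\alpha(u)|U_u-\zeta|^2\,du\,\Big|\,\GG_s\Big].
\]
The difference to be estimated telescopes to $\sum_{j<q}\EE[v_j(V_{s_j})-v_j(V^j_{s_j})\,|\,\GG_s]$. Its absolute value is therefore at most
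\[
C\sum_je^{-j}B_j^{1/2}\le C\Big(\sum_je^{-j}B_j\Big)^{1/2}\le C\,\EE\Big[\int_s^t\alpha(u)e^{-A(u,t)}|U_u-\zeta|^2\,du\,\Big|\,\GG_s\Big]^{1/2}.
\]
Conclude by the conditional Jensen inequality and Minkowski's inequality in $L^{p/2}$.
\end{proof}

We call an evolution system of measures $\mu^x_t=\mu^x_0P^x_{0,t}$, $t\ge0$, \emph{admissible} if the probability measures $\mu_0^x$ have finite first moments and $\mathbb W_1(\mu^x_0,\mu^{x'}_0)\le K|x-x'|$. The choice $\mu_0^x=\delta_{y_0}$ is admissible. So is the system used in \cite{SWX1}, by Lemmas 2.2 and 2.4 there. Fix an admissible system and put
\[
N=1+|x_0|+|y_0|+\int|z|\,\mu^0_0(dz),\qquad\bar\psi(t,x)=\int\psi(x,z)\,\mu^x_t(dz).
\]

\begin{proposition}\label{esm}
Suppose that {\rm A1} holds and $[\psi]_1\le1$. Then $[Q_{s,t}\psi]_1+[\bar\psi(t,\cdot)]_1\le C$, $\int|z|\,\mu^x_t(dz)\le C(N+|x|)$, and
\begin{equation}\label{erg}
|Q_{s,t}\psi(x,y)-\bar\psi(t,x)|\le Ce^{-A(s,t)}(N+|x|+|y|).
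\end{equation}
\end{proposition}

\begin{proof}
The function $Q_{s,t}\psi$ is Lipschitz in $y$ by \eqref{contr}. It is Lipschitz in $x$ by Lemma \ref{freeze} with constant $U$ and $\zeta$. For every $s\le t$ we have $\bar\psi(t,x)=\int Q_{s,t}\psi(x,z)\,\mu^x_s(dz)$. Taking $s=0$ shows that $\bar\psi(t,\cdot)$ is Lipschitz. The moment bound follows from \eqref{frozenmom}. The same identity and \eqref{contr} then give \eqref{erg}.
\end{proof}

\subsection{Regularity in the dissipative case}

This subsection is needed only for the weak estimates.

\medskip\noindent\textbf{A2.} \emph{For some $r\ge1$ and all $t,x,y,y'$,}
\begin{gather*}
[f(t,\cdot)]_r+|f(t,0,0)|\le K\alpha(t),\qquad[g(t,\cdot)]_r+|g(t,0,0)|\le K\alpha(t)^{1/2},\\
2\langle y-y',f(t,x,y)-f(t,x,y')\rangle+3|g(t,x,y)-g(t,x,y')|^2\le-2\alpha(t)|y-y'|^2.
\end{gather*}

By Young's inequality and synchronous coupling, A2 implies A1 with $p=4$ and a larger constant. Under A2 all processes below have finite moments of every order on $[0,T]$. Put
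\[q_0=4+K^{-2},\qquad\rho=r\wedge(q_0/2).\]
Thus $\rho=r$ if $r\le2$, and $2<\rho<3$ if $r>2$. The small gain in integrability beyond $4$ is also used in \cite{KM}.

\begin{lemma}\label{forced}
Let $dV=(B+\alpha F^1)\,dt+(\Gamma+\alpha^{1/2}F^2)\,dW^2$, where
\[2\langle V,B\rangle+3|\Gamma|^2\le-2\alpha|V|^2,\qquad|\Gamma|\le K\alpha^{1/2}|V|.\]
Call $F=|F^1|+|F^2|$ the forcing, and assume that $V$ and $F$ have bounded moments of all orders. Then, for $2\le q\le q_0$,
\[
\|V_t\|_q\le e^{-A(s,t)/8}\|V_s\|_q+C\sup_{s\le u\le t}e^{-A(u,t)/8}\|F_u\|_q.
\]
\end{lemma}

\begin{proof}
We have $2\langle V,B\rangle+(q-1)|\Gamma|^2\le-\alpha|V|^2$. By It\^o's formula and Young's inequality,
\[
\frac d{dt}\EE|V|^q\le\frac q2\alpha\,\EE\big[|V|^{q-2}(-|V|^2+C|V|F+CF^2)\big]\le\alpha\Big(-\frac q4\EE|V|^q+C\EE F^q\Big).
\]
Integrate, and use $\int_s^t\alpha(u)e^{-qA(u,t)/8}\,du\le8/q$.
\end{proof}

\begin{lemma}\label{reg}
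Under {\rm A2}, $[Q_{s,t}\psi]_\rho\le C[\psi]_\rho$ for all $0\le s\le t<\infty$.
\end{lemma}

\begin{proof}
For $\rho=1$ see Proposition \ref{esm}. Otherwise write $\rho=k+\theta$ with $k\in\{1,2\}$ and $\theta\in(0,1]$. The flow $Z_t(z)=(x,Y^{s,x,y}_t)$, $z=(x,y)$, is $k$ times differentiable, and its derivatives solve the differentiated equations \cite[Section 4.6]{Ku}. Let $Z'=Z(z')$, and let $\Delta$ denote the difference between the values at $z$ and $z'$. Assumption A2 implies
\[2\langle l,\partial_yf\,l\rangle+3|\partial_yg\,l|^2\le-2\alpha|l|^2.\]
Hence Lemma \ref{forced} applies successively to the $y$-components of the following processes, with derivatives taken in fixed coordinate directions. The last two rows are needed only if $k=2$.
\[
\begin{array}{c|c|c|c}
\text{process}&\text{forcing, up to a constant}&q&\text{bound in }L^q\\\hline
\Delta Z&|\Delta z|&q_0&C|\Delta z|\\
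\nabla Z&1&q_0&C\\
\Delta\nabla Z&|\Delta Z|^\theta|\nabla Z'|&q_0/(1+\theta)&C|\Delta z|^\theta\\
\nabla^2Z&|\nabla Z|^2&q_0/2&C\\
\Delta\nabla^2Z&|\Delta Z|^\theta(|\nabla^2Z'|+|\nabla Z'|^2)+|\Delta\nabla Z|(|\nabla Z|+|\nabla Z'|)&q_0/(2+\theta)&C|\Delta z|^\theta
\end{array}
\]
Each exponent used is at least $2$, because $\rho\le q_0/2$. Each forcing is estimated by H\"older's inequality and the preceding rows. The chain rule for $Q_{s,t}\psi=\EE\psi(Z_t)$ produces the same products, and the assertion follows.
\end{proof}

\section{Time-inhomogeneous multi-scale SDEs: general case}

\noindent\textbf{B1.} \emph{The slow coefficients satisfy $[b]_1+[\sigma]_1+|b(0,0)|+|\sigma(0,0)|\le K$.}

\begin{lemma}\label{mom}
Under {\rm A1} and {\rm B1}, $\|\sup_{t\le T}|X_t|\|_p+\sup_{t\le T}\|Y_t\|_p\le CN$.
\end{lemma}

\begin{proof}
These moments are finite, by It\^o's formula for $|X|^p+|Y|^p$, localization and the Burkholder--Davis--Gundy (BDG) inequality. By \eqref{lyap},
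\[\frac d{dt}\EE|Y_t|^p\le\alpha(t)\Big(-\frac p4\EE|Y_t|^p+C(1+\EE|X_t|^p)\Big).\]
Hence $\EE|Y_t|^p\le|y_0|^p+C(1+\sup_{s\le t}\EE|X_s|^p)$. Insert this in the BDG estimate for $X$ and apply Gronwall's lemma.
\end{proof}

\subsection{Strong averaging principle: general case}

In this subsection $\sigma=\sigma(x)$. Without this restriction strong convergence can fail \cite[Section 4.1]{L}. The averaged equation is
\begin{equation}\label{aveS}
d\bar X^\e_t=\bar b(t/\e,\bar X^\e_t)\,dt+\sigma(\bar X^\e_t)\,dW^1_t,\qquad\bar X^\e_0=x_0.
\end{equation}
By Proposition \ref{esm} it has a unique strong solution, and
\begin{equation}\label{incr}
\Big\|\sup_{t\le T}|\bar X^\e_t|\Big\|_p\le CN,\qquad\|\bar X^\e_t-\bar X^\e_s\|_p\le CN|t-s|^{1/2}.
\end{equation}

The next lemma uses the martingale decomposition of \cite{M}, stopped at a depth that depends on the block.

\begin{lemma}\label{mix}
Let $p\ge2$, and let $\xi$ be progressively measurable for a filtration $(\GG_t)$. Suppose that $M\ge0$ is a constant, $d\ge0$ is integrable, and
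\[
\|\EE[\xi_t\,|\,\GG_s]\|_p\le Me^{-A(s,t)}+d(t),\qquad0\le s\le t\le T.
\]
Then, with $C$ depending only on $p$ and the dimension,
\[
\Big\|\sup_{t\le T}\Big|\int_0^t\xi_s\,ds\Big|\Big\|_p\le C\Big(MR^{1/2}+\int_0^Td(t)\,dt\Big).
\]
\end{lemma}

\begin{proof}
Put $\Xi_k=\int_{I_k}\xi$, $d_k=\int_{I_k}d$, $m_{k,l}=Mh_ke^{1-l}$ and $\EE_j=\EE[\,\cdot\,|\,\GG_{t_j}]$. The hypothesis gives
\[
\|\EE_{k+1-l}\Xi_k\|_p\le m_{k,l}+d_k,\qquad0\le l\le k+1.
\]
Let $l_k$ be the least $l\in\{0,\dots,k+1\}$ with $m_{k,l}\le d_k$, and let $l_k=k+1$ if there is none. Define $D_{k,l}=(\EE_{k+1-l}-\EE_{k-l})\Xi_k$ for $l<l_k$, and $D_{k,l}=0$ otherwise. Then
\[
\Xi_k=\sum_{l\ge0}D_{k,l}+\EE_{k+1-l_k}\Xi_k,\qquad\|D_{k,l}\|_p\le4m_{k,l},\qquad\|\EE_{k+1-l_k}\Xi_k\|_p\le2d_k+Mh_ke^{-k}.
\]
For fixed $l$, $(D_{k,l})_{k\ge l}$ is a martingale difference sequence. Burkholder's inequality, Minkowski's inequality in $L^{p/2}$ and Lemma \ref{rate} give
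\[
\Big\|\max_j\Big|\sum_{k\le j}D_{k,l}\Big|\Big\|_p\le C\Big(\sum_km_{k,l}^2\Big)^{1/2}\le CMe^{-l}R^{1/2},
\]
which is summable in $l$. The remainders contribute at most $2\sum_kd_k+CMR^{1/2}$, by the Cauchy--Schwarz inequality. Finally, an incomplete block is controlled by
\[
\Big\|\max_k\int_{I_k}|\xi|\Big\|_p\le\Big(\sum_k(Mh_k+d_k)^p\Big)^{1/p}\le M\Big(\sum_kh_k^2\Big)^{1/2}+\sum_kd_k.\qedhere
\]
\end{proof}

\begin{theorem}\label{strong}
Suppose that {\rm A1} and {\rm B1} hold and $\sigma=\sigma(x)$. For every admissible evolution system and every $\e>0$, the solutions of \eqref{sys} and \eqref{aveS} satisfy
\[
\EE\sup_{t\le T}|X^\e_t-\bar X^\e_t|^p\le CN^pR_\e^{p/2},
\]
where $C$ depends only on $K,p,T$ and the dimensions.
\end{theorem}

\begin{proof}
Let $\GG_t$ be the completed $\sigma$-field generated by $(W^1_u)_{u\ge0}$ and $(W^2_u)_{u\le t}$. By independence, $W^2$ is a $(\GG_t)$-Brownian motion, and the equation for $Y$ remains valid in this filtration. The whole process $\bar X$ is $\GG_0$-measurable. Put
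\[
\xi_t=b(\bar X_t,Y_t)-\bar b(t,\bar X_t),\qquad D(t)=\Big\|\sup_{u\le t}|X_u-\bar X_u|\Big\|_p,\qquad\ell(t)=\int_0^te^{-A(v,t)}\,dv.
\]
By \eqref{incr}, $\|X_u-\bar X_t\|_p\le D(t)+CN(t-u)^{1/2}$ for $u\le t$. Moreover, $\int_0^t\alpha(u)e^{-A(u,t)}\,du\le1$ and
\[
\int_0^t\alpha(u)e^{-A(u,t)}(t-u)\,du=\int_0^t\!\!\int_0^v\alpha(u)e^{-A(u,t)}\,du\,dv\le\ell(t).
\]
So Lemma \ref{freeze}, with $U=X$, $V=Y$ and $\zeta=\bar X_t$, gives for all $s\le t$
\[
\big\|\EE[b(\bar X_t,Y_t)\,|\,\GG_s]-Q_{s,t}b(\bar X_t,Y_s)\big\|_p\le CD(t)+CN\ell(t)^{1/2}.
\]
Together with \eqref{erg}, \eqref{incr} and Lemma \ref{mom}, this shows that
\[
\|\EE[\xi_t\,|\,\GG_s]\|_p\le CNe^{-A(s,t)}+CD(t)+CN\ell(t)^{1/2}.
\]
Apply Lemma \ref{mix} on $[0,t]$. Since $R$ increases with the horizon and $\int_0^T\ell^{1/2}\le(TR)^{1/2}$,
\begin{equation}\label{key}
\Big\|\sup_{u\le t}\Big|\int_0^u\xi_s\,ds\Big|\Big\|_p\le CNR^{1/2}+C\int_0^tD(s)\,ds.
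\end{equation}

We now return to the natural filtration of $(W^1,W^2)$ and write
\[
X_t-\bar X_t=\int_0^t\xi_s\,ds+\int_0^t[b(X_s,Y_s)-b(\bar X_s,Y_s)]\,ds+\int_0^t[\sigma(X_s)-\sigma(\bar X_s)]\,dW^1_s.
\]
By \eqref{key}, B1 and the BDG inequality, $D(t)^2\le CN^2R+C\int_0^tD(s)^2\,ds$. Gronwall's lemma completes the proof.
\end{proof}

\begin{remark}
The proof is unchanged if $b$ and $\sigma$ also depend measurably on $t/\e$, with B1 holding uniformly. So the first averaging step of \cite{SWX2} has strong order $1/2$ in every $L^p$.
\end{remark}

\subsection{Weak averaging principle: general case}

Now $\sigma$ may depend on $y$. Write $a=\sigma\sigma^*$. Throughout this subsection we assume A2 and the following condition, with the same $r$.

\medskip\noindent\textbf{B2.} \emph{The slow coefficients satisfy $[b]_r+|b(0,0)|+|\sigma|_r\le K$ and $a\ge K^{-1}I$.}
\medskip

The averaged equation is
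\begin{equation}\label{aveW}
d\bar X^\e_t=\bar b(t/\e,\bar X^\e_t)\,dt+\bar a(t/\e,\bar X^\e_t)^{1/2}\,d\bar W_t,\qquad\bar X^\e_0=x_0,
\end{equation}
where $\bar W$ is an $n$-dimensional Brownian motion. Its coefficients are Lipschitz, by Proposition \ref{esm} and ellipticity. Kolmogorov equations are understood in time-integrated form.

\begin{lemma}\label{kolm}
Let $\hat a(s,x)\ge K^{-1}I$ and $\hat b(s,x)$ be Borel, with $|\hat a(s,\cdot)|_\rho+[\hat b(s,\cdot)]_\rho\le C$ and $\hat b(\cdot,0)$ bounded. Let $\hat X^{s,x}$ be the diffusion with generator $\hat{\mathscr L}=\hat b\cdot\nabla+\frac12\hat a:\nabla^2$. Let $t\le T$ and $\|\varphi\|_{C^4_b}\le1$. Then $u(s,x)=\EE\varphi(\hat X^{s,x}_t)$ solves $\partial_su+\hat{\mathscr L}u=0$, and
\[\sup_{s\le t}|u(s,\cdot)|_{2+\beta}\le C_\beta\qquad\text{whenever }0<\beta<\rho\text{ and }\beta\le2.\]
\end{lemma}

\begin{proof}
We use the Schauder theorem of Krylov and Priola \cite{KP}. Let $\theta\in(0,1)$. For coefficients as above, $\phi\in C_b^{2+\theta}$ and $F$ bounded in $C^\theta_b$, the problem $\partial_sw+\hat{\mathscr L}w=F$, $w(t)=\phi$, has a unique solution bounded in $C^{2+\theta}_b$, and
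\begin{equation}\label{sch}
\sup_s|w(s)|_{2+\theta}\le C_\theta\big(|\phi|_{2+\theta}+\sup_s|F(s)|_\theta\big).
\end{equation}
The constant depends on $\hat b$ only through its H\"older constant at distances at most one. By It\^o's formula, the solution with $F=0$ and $\phi=\varphi$ is $u$. This settles $\beta<1$.

Suppose that $1+\theta\le\rho$. A difference quotient $u^h=(u(\cdot+he_i)-u)/h$ solves the equation with
\[F=-\hat b^h\cdot\nabla u(\cdot+he_i)-\tfrac12\hat a^h:\nabla^2u(\cdot+he_i).\]
This is bounded in $C^\theta_b$ uniformly in $h$. So \eqref{sch} bounds $|u(s)|_{3+\theta}$, which settles $\beta<2$.

Finally let $\rho=2+\theta$. A difference quotient of $\partial_iu$ solves the equation with a right-hand side bounded in $C^\theta_b$ and a terminal value $\phi$ bounded in $C^2_b$, uniformly in $h$. The part due to the right-hand side is bounded by \eqref{sch}. The other part is $\EE\phi(\hat X^{s,x}_t)$. It is bounded in $C^2_b$ by differentiating the flow twice, since $\hat b$ and $\hat a^{1/2}$ have bounded first and second derivatives. Hence $|u(s)|_4\le C$.
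\end{proof}

Until Theorem \ref{weak} we take $\mu^x_0=\delta_{y_0}$. For an entry $\psi$ of $b$ or $a$, put
\[H_t(x,y)=\psi(x,y)-\bar\psi(t,x)=\psi(x,y)-Q_{0,t}\psi(x,y_0).\]
We write $\omega(z)=N+|z|$, where $z$ is the vector of all space variables under consideration.

\begin{lemma}\label{smooth}
If $r>2$ and $|U|_2\le1$, then $|\EE[U(X_t)H_t(X_t,Y_t)]|\le CN^2\int_0^te^{-cA(s,t)}\,ds$.
\end{lemma}

\begin{proof}
By mollification we may assume that $U$ is smooth. Put $V(s,x,y)=Q_{s,t}\psi(x,y)-Q_{0,t}\psi(x,y_0)$. By \eqref{erg} and Lemma \ref{reg}, $|V|\le Ce^{-A(s,t)}\omega$ and $[V(s,\cdot)]_\rho\le C$. Interpolation on balls of radius $h\le1$ gives
\[|\partial_xV|+|\partial_x^2V|\le C\big(h^{-2}e^{-A(s,t)}\omega+h^{\rho-2}\big).\]
With $h=e^{-A(s,t)/\rho}$, the right-hand side is at most $Ce^{-cA(s,t)}\omega$.

The function $v=UV$ solves the backward Kolmogorov equation of the frozen SDE. Also $v(0,x_0,y_0)=0$ and $v(t,\cdot)=UH_t$. So It\^o's formula gives
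\begin{equation}\label{ito}
\EE v(t,X_t,Y_t)=\int_0^t\EE\big[b\cdot\partial_xv+\tfrac12a:\partial_x^2v\big](s,X_s,Y_s)\,ds.
\end{equation}
Now apply Lemma \ref{mom}.
\end{proof}

For $1\le r\le2$ we introduce a regularized fast equation. Put $\eta=(2-r)/4$ if $r<2$, and $\eta=1/4$ if $r=2$. Define
\[
\beta=r-\frac\eta2,\qquad\gamma=\frac\eta{32},\qquad\delta(t)^2=\frac1T\int_0^Te^{-\gamma A(u,t)}\,du\in(0,1],\qquad M(t)=\delta(t)^{r-2}\ge1.
\]
The triangle inequality for $A$ gives $\delta(s)^2\le e^{\gamma A(s,t)}\delta(t)^2$ for all $s,t\in[0,T]$. Therefore
\begin{equation}\label{temp}
\delta(s)^r\le e^{\gamma A(s,t)}\delta(t)^r,\qquad M(s)\le e^{\gamma A(s,t)}M(t),\qquad s,t\in[0,T].
\end{equation}
Let $\chi$ be a smooth even probability density supported in the unit ball of $\RR^{n+m}$, and let $\chi_\delta$ be its rescaling to radius $\delta$. Then
\begin{equation}\label{moll}
|h*\chi_\delta-h|\le C[h]_r\delta^r,\qquad|\nabla^2(h*\chi_\delta)|\le C[h]_r\delta^{r-2}.
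\end{equation}
Set $\tilde f(t,\cdot)=f(t,\cdot)*\chi_{\delta(t)}$ and $\tilde g(t,\cdot)=g(t,\cdot)*\chi_{\delta(t)}$. These coefficients keep the Lipschitz bounds and, by Jensen's inequality, the dissipativity in A2. Denote their frozen flow and operators by $\tilde Y^{s,x,y}$ and $\tilde Q_{s,t}$. Let $\tilde Y$ be driven by the original slow process:
\[
d\tilde Y_t=\tilde f(t,X_t,\tilde Y_t)\,dt+\tilde g(t,X_t,\tilde Y_t)\,dW^2_t,\qquad\tilde Y_0=y_0.
\]
Lemma \ref{forced} with forcing $C\delta^r$, together with \eqref{temp}, gives
\begin{equation}\label{close}
\|Y_t-\tilde Y_t\|_4+\sup_x\|Y^{0,x,y_0}_t-\tilde Y^{0,x,y_0}_t\|_4\le C\delta(t)^r.
\end{equation}
In particular $Z=(X,Y,\tilde Y)$ satisfies $\|Z_t\|_4\le CN$.

\begin{lemma}\label{ibp}
Write $z=(x,\mathbf y)\in\RR^n\times\RR^{2m}$, and let $\kappa\in(0,1]$. Suppose that $[h]_1\le1$, $|h|\le\omega$, and that $w\in C^1$ satisfies
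\[|w|+|\partial_{\mathbf y}w|\le\kappa\omega,\qquad|\partial_xw|\le\omega.\]
Then $|\EE[h(Z_s)\partial_{x_i}w(Z_s)]|\le CN^2(\kappa/s)^\eta$ for $0<s\le T$.
\end{lemma}

\begin{proof}
Let $\tau=\kappa s$ and $\zeta\in(0,1)$. Let $Z^\zeta$ solve the system for $Z$ with the additional slow drift $\zeta\tau^{-1}e_i$ on $[s-\tau,s]$. By Lemma \ref{forced}, the fast components of $Z^\zeta_u-Z_u$ have $L^4$ norm at most $C\sup_{v\le u}\|X^\zeta_v-X_v\|_4$. The BDG inequality and Gronwall's lemma then give the first estimate in
\begin{equation}\label{shift}
\sup_{u\le s}\|Z^\zeta_u-Z_u\|_4\le C\zeta,\qquad\|X^\zeta_s-X_s-\zeta e_i\|_4\le C\zeta\tau^{1/2}.
\end{equation}
The second follows by inserting the first in the slow equation on $[s-\tau,s]$.

The function $\Psi=hw$ satisfies $|\Psi|\le\kappa\omega^2$ and
\[|\Psi(z)-\Psi(z')|\le C(\omega(z)+\omega(z'))^2(|x-x'|+\kappa|\mathbf y-\mathbf y'|).\]
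Regard $e_i$ also as a vector in $\RR^{n+2m}$. By \eqref{shift},
\[|\EE\Psi(Z_s+\zeta e_i)-\EE\Psi(Z^\zeta_s)|\le CN^2\zeta(\tau^{1/2}+\kappa).\]
By Girsanov's theorem and uniqueness in law, $\EE\Psi(Z^\zeta_s)=\EE[\Psi(Z_s)\mathcal E]$. Here $\mathcal E$ is the stochastic exponential of
\[\zeta\tau^{-1}\int_{s-\tau}^s\langle(\sigma^*a^{-1})(X_u,Y_u)e_i,dW^1_u\rangle.\]
Since $|\sigma^*a^{-1}e_i|^2\le K$, we have $\|\mathcal E-1\|_2^2\le e^{K\zeta^2/\tau}-1$. So, for $\zeta^2\le\tau$,
\[|\EE\Psi(Z^\zeta_s)-\EE\Psi(Z_s)|\le CN^2\kappa\zeta\tau^{-1/2}.\]
Finally, $\Psi(z+\zeta e_i)-\Psi(z)$ differs from $h(z)(w(z+\zeta e_i)-w(z))$ by at most $2\zeta\kappa\omega(z)$. Divide by $\zeta$ and let $\zeta\to0$. Dominated convergence gives
\[
|\EE[h(Z_s)\partial_{x_i}w(Z_s)]|\le CN^2(\tau^{1/2}+\kappa+\kappa\tau^{-1/2})\le CN^2(\kappa/s)^{1/2}.
\]
The left-hand side is also at most $CN^2$, and $\eta\le1/2$.
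\end{proof}

The next estimate requires less regularity of $U$ than of the coefficients. This allows us to include $r=1$ and $r=2$, where the endpoint Schauder estimate is not available.

\begin{lemma}\label{rough}
If $1\le r\le2$ and $|U|_\beta\le1$, then for $0<t\le T$,
\[
|\EE[U(X_t)H_t(X_t,Y_t)]|\le CN^2\Big(\delta(t)^rt^{-\eta}+\int_0^tM(s)e^{-\gamma A(s,t)}s^{-\eta}\,ds\Big).
\]
\end{lemma}

\begin{proof}
(i) \emph{The regularized observable.} Put $\tilde\psi=\psi*\chi_{\delta(t)}$ and
\[V(s,x,y)=\tilde Q_{s,t}\tilde\psi(x,y)-\tilde Q_{0,t}\tilde\psi(x,y_0),\qquad\kappa_s=e^{-A(s,t)/16}.\]
By \eqref{moll} and \eqref{close},
\begin{equation}\label{replace}
\EE|H_t(X_t,Y_t)-V(t,X_t,\tilde Y_t)|\le C\delta(t)^r.
\end{equation}
Proposition \ref{esm} and \eqref{contr}, applied to $\tilde f$ and $\tilde g$, give
\begin{equation}\label{V1}
|V|+|\partial_yV|\le Ce^{-A(s,t)}\omega,\qquad|\partial_xV|\le C.
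\end{equation}
By Lemma \ref{forced}, $\|\partial_x\tilde Y^{s,x,y}_u\|_4\le C$ and $\|\partial_y\tilde Y^{s,x,y}_u\|_4\le Ce^{-A(s,u)/8}$. By \eqref{moll}, the forcings in the equations for $\partial_x^2\tilde Y^{s,x,y}$ and $\partial_x\partial_y\tilde Y^{s,x,y}$ thus have $L^2$ norms at most $CM(u)$ and $CM(u)e^{-A(s,u)/8}$. Lemma \ref{forced} and \eqref{temp} yield
\[\|\partial_x^2\tilde Y^{s,x,y}_t\|_2\le CM(t),\qquad\|\partial_x\partial_y\tilde Y^{s,x,y}_t\|_2\le CM(t)\kappa_s.\]
The chain rule now gives the first two bounds in
\begin{equation}\label{V2}
|\partial_x^2V|\le CM(t),\qquad|\partial_x\partial_yV|\le CM(t)\kappa_s,\qquad|\partial_xV|\le CM(t)\kappa_s\omega.
\end{equation}
For the third, use $|\partial_xV|\le C(h^{-1}e^{-A(s,t)}\omega+hM(t))$ with $h=e^{-A(s,t)/2}$.

(ii) \emph{Low frequencies.} Let $U=\sum_{j\ge0}U_j$ be the Littlewood--Paley decomposition. We have $|\nabla^kU_j|\le C2^{j(k-\beta)}$ for $k\le2$. For $j\ge1$ we also have $U_j=\operatorname{div}G_j$, where $G_j=\nabla\Delta^{-1}U_j$ satisfies $|\nabla^kG_j|\le C2^{j(k-1-\beta)}$ for $k\le1$; see \cite[Chapter 2]{BCD}.

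Suppose that $2^j\le1/\delta(t)$, so that $2^{j(2-r)}\le M(t)$. Put $v_j=U_jV$ and $M_j=2^{j\eta/2}M(t)$. By \eqref{V1}, \eqref{V2} and $r\ge1$,
\[
|\partial_xv_j|+|\partial_y\partial_xv_j|\le CM_j2^{-j}\kappa_s\omega,\qquad|\partial_x^2v_j|\le CM_j\omega.
\]
As in \eqref{ito},
\[
\EE v_j(t,X_t,\tilde Y_t)=\int_0^t\EE\big[b(X_s,Y_s)\cdot\partial_xv_j(s,X_s,\tilde Y_s)+\tfrac12a(X_s,Y_s):\partial_x^2v_j(s,X_s,\tilde Y_s)\big]\,ds.
\]
The drift term is at most $CN^2M_j2^{-j}\kappa_s$. For the diffusion term use Lemma \ref{ibp} with $\kappa=2^{-j}\kappa_s$. Up to constant factors, $h$ is an entry of $a$ and $w$ is an entry of $\partial_xv_j/M_j$. The whole integrand is then bounded by
\[
CN^2M_j(2^{-j}\kappa_s/s)^\eta=CN^22^{-j\eta/2}M(t)e^{-2\gamma A(s,t)}s^{-\eta}.
\]
This is summable in $j$, and $M(t)e^{-\gamma A(s,t)}\le M(s)$. Since $\sum_j\sup|U_j|\le C$, \eqref{replace} shows that the low frequencies satisfy the asserted bound.

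(iii) \emph{High frequencies.} Suppose that $2^j>1/\delta(t)$; in particular $j\ge1$. Apply Lemma \ref{ibp} at time $t$ with $\kappa=2^{-j}$. Up to constant factors, take $h=H_t$ and let $w$ be an entry of $2^{j\beta}G_j$. We obtain
\[|\EE[U_j(X_t)H_t(X_t,Y_t)]|\le CN^22^{-j(\beta+\eta)}t^{-\eta}.\]
As $\beta+\eta>r$, the sum over these $j$ is at most $CN^2\delta(t)^rt^{-\eta}$.
\end{proof}

\begin{theorem}\label{weak}
Suppose that {\rm A2} and {\rm B2} hold with $r\ge1$, and let $\mathcal R_{\e,r}$ be as in \eqref{newW}. For every admissible evolution system, $\e>0$ and $\varphi\in C^4_b(\RR^n)$, the solutions of \eqref{sys} and \eqref{aveW} satisfy
\[
\sup_{t\le T}|\EE\varphi(X^\e_t)-\EE\varphi(\bar X^\e_t)|\le CN^2\|\varphi\|_{C^4_b}\big(\mathcal R_{\e,r}+\lambda_\e(0)\big).
\]
If $\mu^x_0=\delta_{y_0}$, the term $\lambda_\e(0)$ can be omitted.
\end{theorem}

\begin{proof}
Let $\|\varphi\|_{C^4_b}\le1$, and first take $\mu^x_0=\delta_{y_0}$. By Lemma \ref{reg}, Lemma \ref{kolm} applies to $(\bar a,\bar b)$. For the corresponding $u$, It\^o's formula gives
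\[
\EE\varphi(X_t)-\EE\varphi(\bar X_t)=\int_0^t\EE\big[(b-\bar b)\cdot\nabla u+\tfrac12(a-\bar a):\nabla^2u\big](s,X_s,Y_s)\,ds.
\]
If $r>2$, Lemmas \ref{smooth} and \ref{rate} bound this by $CN^2R$.

If $r\le2$, use Lemma \ref{rough} and Fubini's theorem. Since $M(s)\int_s^Te^{-\gamma A(s,v)}\,dv\le T\delta(s)^r$, the error is at most $CN^2\int_0^T\delta(s)^rs^{-\eta}\,ds$. For $r=2$ this is at most $CN^2S$, by Lemma \ref{rate}. For $r<2$, H\"older's inequality and Lemma \ref{rate} give
\[
\int_0^T\delta(s)^rs^{-\eta}\,ds\le\Big(\int_0^T\delta(s)^2\,ds\Big)^{r/2}\Big(\int_0^Ts^{-1/2}\,ds\Big)^{1-r/2}\le CR^{r/2}.
\]

Now let $\bar X'$ be the averaged process for any other admissible system. By \eqref{erg} at initial time $0$ and $y=y_0$, its drift and covariance at $(s,x)$ differ from those above by at most $Ce^{-A(0,s)}(N+|x|)$. It\^o's formula for $u(s,\bar X'_s)$ then gives $|\EE\varphi(\bar X'_t)-\EE\varphi(\bar X_t)|\le CN\lambda(0)$.
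\end{proof}

\begin{remark}
At $r=2$ we do not know whether $S_\e$ can be replaced by $R_\e$ for every $\alpha$. For constant or periodic $\alpha\not\equiv0$, both are of order $\e$.
\end{remark}

\section{Time-inhomogeneous multi-scale SDEs: periodic coefficients case}

\noindent\textbf{B3.} \emph{The functions $f$, $g$ and $\alpha$ are $\tau$-periodic in time, and $A(0,\tau)>0$.}
\medskip

In the setting of \cite{SWX1} the periodicity of $\alpha$ is no restriction. The conditions on $f$ and $g$ there are pointwise in time, so one may extend $\alpha|_{[0,\tau)}$ periodically. In this section $\e\le1$, and constants may also depend on $\tau$ and $A(0,\tau)$. Note that $R_\e+S_\e\le C\e$.

Assume A1 and B3. By periodicity, \eqref{contr} and \eqref{frozenmom}, the laws of $Y^{0,x,0}_{t+k\tau}$ and $Y^{0,x,0}_{t+(k+1)\tau}$ are at $\mathbb W_1$-distance at most $C(1+|x|)e^{-kA(0,\tau)}$. Their limits $\mu^x_t$ form a periodic evolution system. It is admissible by Proposition \ref{esm}, after enlarging $K$. For this system put
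\[\hat b(x)=\frac1\tau\int_0^\tau\bar b(t,x)\,dt,\qquad\text{and, under B2,}\qquad\hat a(x)=\frac1\tau\int_0^\tau\bar a(t,x)\,dt.\]

\begin{theorem}\label{periodic}
Suppose that {\rm B3} holds.
\begin{itemize}
\item[(i)] Assume {\rm A1}, {\rm B1} and $\sigma=\sigma(x)$. If $d\hat X=\hat b(\hat X)\,dt+\sigma(\hat X)\,dW^1$ and $\hat X_0=x_0$, then
\[\EE\sup_{t\le T}|X^\e_t-\hat X_t|^p\le CN^p\e^{p/2}.\]
\item[(ii)] Assume {\rm A2} and {\rm B2} with $r>2$. If $d\hat X=\hat b(\hat X)\,dt+\hat a(\hat X)^{1/2}\,d\bar W$ and $\hat X_0=x_0$, then
\[\sup_{t\le T}|\EE\varphi(X^\e_t)-\EE\varphi(\hat X_t)|\le CN^2\|\varphi\|_{C^4_b}\,\e.\]
\end{itemize}
\end{theorem}

\begin{proof}
By Theorems \ref{strong} and \ref{weak}, it suffices to compare $\bar X^\e$ with $\hat X$. Let $\underline s=\e\tau\lfloor s/(\e\tau)\rfloor$.

(i) The function $G=\bar b-\hat b$ is Lipschitz in $x$ and has mean zero over each period. Therefore
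\[
\int_0^tG(s/\e,\hat X_s)\,ds=\int_0^t[G(s/\e,\hat X_s)-G(s/\e,\hat X_{\underline s})]\,ds+\int_{\underline t}^tG(s/\e,\hat X_{\underline t})\,ds.
\]
The process $\hat X$ also satisfies \eqref{incr}. So the supremum of this expression over $t\le T$ has $L^p$ norm at most $CN\e^{1/2}$. Subtract the equations for $\bar X^\e$ and $\hat X$, and apply the BDG inequality and Gronwall's lemma.

(ii) Let $\|\varphi\|_{C^4_b}\le1$. The bounds of Lemma \ref{reg} pass to pointwise limits and time averages, hence to $\bar a,\bar b,\hat a,\hat b$. Let $u$ be given by Lemma \ref{kolm} for $(\hat a,\hat b)$. By It\^o's formula, $\EE\varphi(\bar X^\e_t)-\EE\varphi(\hat X_t)$ is a finite linear combination of terms
\[\int_0^t\EE[U(s,\bar X^\e_s)G(s/\e,\bar X^\e_s)]\,ds.\]
Here $U$ is a first or second derivative of $u$, and $G$ is an entry of $\bar b-\hat b$ or $\bar a-\hat a$.

Since $|u(s)|_4\le C$, the Kolmogorov equation gives $|U(s,x)-U(\underline s,x)|\le C\e(1+|x|)$. The first two derivatives of $U(\underline s,\cdot)G(s/\e,\cdot)$ are bounded almost everywhere by $C(1+|x|)$. Mollify this function and apply It\^o's formula on $[\underline s,s]$. It follows that the integrand differs from $\EE[U(\underline s,\bar X^\e_{\underline s})G(s/\e,\bar X^\e_{\underline s})]$ by at most $CN^2\e$. The latter integrates to zero over each full period, and the last incomplete period contributes at most $CN\e$.
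\end{proof}

\section{Examples}

In both examples $n=m=1$ and $\sigma=1$. The first is the linear model of \cite[Example 6.1]{SWX1}, normalized so that the error can be computed exactly for every $\alpha$.

\begin{example}\label{ex1}
Let $b=y$, $f=-\alpha(t)y$, $g=(2\alpha(t))^{1/2}$, $x_0=0$ and $y_0=1$. Assumptions A1, A2, B1 and B2 hold for all $p$ and $r$. We have $\EE(Y^\e_s)^2=1$ and $\EE Y^\e_sY^\e_t=e^{-A(s/\e,t/\e)}$. Hence $\int_0^TY^\e_t\,dt$ is Gaussian and independent of $W^1$, with mean $\lambda_\e(0)$ and variance $v_\e=2R_\e-\lambda_\e(0)^2$.

For $\mu^x_t=\mathcal N(0,1)$ we have $\bar X^\e=W^1$, and so
\begin{equation}\label{exact}
\EE|X^\e_T-\bar X^\e_T|^2=2R_\e.
\end{equation}
By Jensen's inequality, Theorem \ref{strong} is therefore sharp for every $\alpha$ and every $p\ge2$. For $\varphi(x)=e^{ix/T}$, the weak error at time $T$ is
\[
e^{-1/(2T)}\big|e^{i\lambda_\e(0)/T-v_\e/(2T^2)}-1\big|\asymp\lambda_\e(0)+v_\e\asymp\lambda_\e(0)+R_\e.
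\]

For $\mu^x_0=\delta_{y_0}$ we have $\bar X^\e_T=W^1_T+\lambda_\e(0)$. The weak error is then comparable to
\[
v_\e=2\e^2\int_0^{T/\e}\alpha(u)\Big(\int_u^{T/\e}e^{-A(u,t)}\,dt\Big)^2du.
\]
Suppose that $A(0,u_0)>0$ and $T/\e\ge2u_0$. For $u\le u_0$ the inner integral is at least $\int_{u_0}^{T/\e}e^{-A(0,t)}\,dt\ge c_\alpha\lambda_\e(0)/\e$. Thus $v_\e\ge c'_\alpha\lambda_\e(0)^2$, and $v_\e\asymp R_\e$ as $\e\to0$. So both assertions of Theorem \ref{weak} are sharp for $r>2$. The case $\alpha\equiv1$ shows that Theorem \ref{periodic} is sharp.

To see that \eqref{oldS} is not always sharp, put $u_k=2^{2^k}$ for $k\ge1$. Let $\alpha(t)=1/t$ on the intervals $[u_k,u_k+u_k^{3/4}]$, and $\alpha(t)=1$ elsewhere. Along $\e=T/u_k$, Lemma \ref{rate} gives $R_\e\asymp\e$. On the other hand $\Lambda_\gamma(u_k)\ge cu_k^{3/4}$, so the right-hand side of \eqref{oldS} is at least $c\e^{1/2}$.
\end{example}

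\begin{corollary}
Fix $\alpha$. The strong error tends to zero for all systems covered by Theorem {\rm\ref{strong}} if and only if
\[\lim_{t\to\infty}\int_t^{\theta t}\alpha(u)\,du=\infty\qquad\text{for every }\theta>1.\]
\end{corollary}

\begin{proof}
By Theorem \ref{strong} and \eqref{exact}, the first property is equivalent to $R_\e\to0$. The displayed condition implies $R_\e\to0$ by dominated convergence. The converse follows from $R_\e\ge\frac12T^2(1-1/\theta)^2e^{-A(T/(\theta\e),T/\e)}$.
\end{proof}

\begin{example}
Let $1\le r\le2$. Choose $\Theta\ge0$ with $|\Theta|_r<\infty$ and $\Theta(z)=|z|^r$ on $[-1,1]$. Take
\[b=\Theta(x-y),\qquad f=x-y,\qquad g=0,\qquad x_0=y_0=0.\]
Then A2 and B2 hold with $\alpha\equiv1$. For $\mu^x_t=\delta_x$ we have $\bar X^\e=W^1$, and Theorem \ref{weak} bounds the weak error by $C\e^{r/2}$.

For the lower bound, note that $D_t=X^\e_t-Y^\e_t$ satisfies
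\[D_t=\int_0^te^{-(t-s)/\e}\,dW^1_s+\int_0^te^{-(t-s)/\e}\Theta(D_s)\,ds.\]
The first term is Gaussian with variance $\frac\e2(1-e^{-2t/\e})$, and the second is bounded by $C\e$. Also $\EE|X^\e_t|^2\le C$. Hence there are $c,L>0$ such that, for small $\e$ and all $t\in[T/2,T]$,
\[\mathbb P\big(\e^{1/2}\le|D_t|\le1,\ |X^\e_t|\le L\big)\ge c.\]
Let $\varphi=\arctan$ and $u(t,x)=\EE\varphi(x+W^1_{T-t})$. Since $\partial_xu$ is continuous and positive,
\[
\EE\varphi(X^\e_T)-\EE\varphi(W^1_T)=\int_0^T\EE[\Theta(D_t)\,\partial_xu(t,X^\e_t)]\,dt\ge c\,\e^{r/2}.
\]
Thus the exponent $r/2$ cannot be improved. In particular, weak order $1$ fails in general for every $r<2$, although strong order $1/2$ holds already for $r=1$.
\end{example}

\end{document}
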